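\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frmm}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lc}
\DeclareMathOperator{\pt}{c}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[F-pure thresholds and ordinary reduction]{F-pure thresholds of resultants and ordinary reduction of curves}
\author{Claude}
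\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We study the following conjecture of Musta\c{t}\u{a}, Takagi and Watanabe \cite[Conjecture~3.6]{MTW}. If a nonzero ideal $\fra\subseteq\ZZ[X_1,\ldots,X_m]$ vanishes at the origin, then the F-pure threshold $\pt(\fra_p)$ of its reduction mod $p$ equals the log canonical threshold $\lct_0(\fra)$ for infinitely many $p$. We do not prove this conjecture. We determine its exact arithmetic content for a class of hyperplane arrangements, and we show that this special case already controls all the F-thresholds of all ideals in two variables.

Musta\c{t}\u{a} and Srinivas \cite{MS} formulated a stronger conjecture: for infinitely many $p$, the test ideals of $\fra_p$ are the reductions of the multiplier ideals of $\fra$, for all exponents at once. They deduced it from the weak ordinarity conjecture, and Musta\c{t}\u{a} \cite{Mu} proved the converse. That converse uses test ideals beyond the first jump. It is less clear what follows from a statement about the smallest threshold alone.

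Our main tool is an identity which turns higher thresholds into smallest ones. Let $P$ be a binary form in characteristic $p$, and let $f_{P,n}$ be its resultant with the generic binary form of degree $n$. This is a product of linear forms in $n+1$ variables. We show that
$$\pt(f_{P,n})=\sup\{\alpha\mid (x,y)^{n-1}\subseteq\tau(P^{\alpha})\}.$$
The identity is proved in \S 1, and in \S 2 we relate it to the Frobenius action on abelian covers of the projective line.

The main result is Theorem~\ref{main}. It says that the following three assertions are equivalent:
\begin{enumerate}
\item the conjecture of \cite{MTW} for products of such resultants;
\item the existence of infinitely many ordinary primes for every abelian cover of $\PP^1$ over a number field;
\item the conjecture of \cite{MS} in two variables.
\end{enumerate}
In particular, the conjecture of \cite{MTW} for hyperplane arrangements implies that every hyperelliptic curve over a number field has infinitely many ordinary primes. The corresponding statement for abelian varieties is part of a conjecture attributed to Serre. It is known in dimension at most two (see \cite{Og}) and is open in general (see the introduction of \cite{CL}).

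In the hyperelliptic case we compute the threshold exactly. For $p\gg 0$ it is $\frac12$ if the curve is ordinary, and $\frac12-\frac1{2p}$ otherwise. We use this in \S 4 to give an arrangement for which the conjecture holds, but for which no congruence $p\equiv 1$ (mod $M$) guarantees equality. Thus the behavior considered in \cite[Problem~3.7]{MTW} provably fails for some arrangements.

The geometry behind our identity is classical: $\PP^n$ is the $n$th symmetric power of $\PP^1$, so exterior powers of $H^1$ of a curve appear in covers of $\PP^n$ branched along hyperplanes. See Terasoma \cite{Te} and Gerkmann, Sheng, van Straten and Zuo \cite{GSSZ}. The hyperelliptic formula in genus one is due to Pagi \cite{Pa}, and our proof in higher genus uses a differentiation argument of Bhatt and Singh \cite{BS}. The passage from ordinarity to test ideals follows the strategy of \cite{MS}, keeping track of which curves are needed.

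\section{F-thresholds of resultants}

In this section and the next, $k$ is an algebraically closed field of characteristic $p>0$, and $q=p^e$. Let $S=k[X_1,\ldots,X_m]$ and $\frmm=(X_1,\ldots,X_m)$. For $0\neq f\in\frmm$ we put
$$\nu_f(q)=\max\{r\mid f^r\notin\frmm^{[q]}\},\qquad \pt(f)=\lim_{q\to\infty}\frac{\nu_f(q)}{q}.$$
These numbers are unchanged by linear changes of coordinates and by field extensions. By \cite[Propositions~1.7 and 1.9]{MTW} we have
\begin{equation}\label{basic}
\pt(f^s)=\frac{\pt(f)}{s},\qquad \pt(f)\leq\frac{\nu_f(p)+1}{p},\qquad \pt(f)\leq \frac md\ \text{ if }f\in\frmm^d.
\end{equation}
If $f$ and $g$ involve disjoint sets of variables, then $\nu_{fg}=\min\{\nu_f,\nu_g\}$, since a tensor product of nonzero vectors is nonzero. Hence
\begin{equation}\label{product}
\pt(fg)=\min\{\pt(f),\pt(g)\}.
\end{equation}
The same formula holds for log canonical thresholds in characteristic zero, as one sees from a product of log resolutions.

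Let $T^e\colon S\to S$ be the additive map such that
$$T^e\Big(c\prod_iX_i^{u_i-1}\Big)=c^{1/q}\prod_iX_i^{u_i/q-1}$$
if $q$ divides every $u_i$, and which kills all other monomials. The rule $h\,dX\mapsto T^e(h)\,dX$ is the $e$th iterate of the Cartier operator $\mathcal C$ on forms of top degree. Recall that $\mathcal C$ is defined on rational forms, is independent of coordinates, and commutes with finite separable extensions of function fields.

The socle of $S/\frmm^{[q]}$ is generated by $(X_1\cdots X_m)^{q-1}$. Therefore a form $f$ of degree $d$ lies outside $\frmm^{[q]}$ if and only if $T^e(Gf)\neq 0$ for some form $G$ of degree $m(q-1)-d$.

We will use the following properties of test ideals from \cite{BMS1} and \cite{BMS2}. For a nonzero polynomial $g$ and an integer $s\geq 0$,
\begin{equation}\label{test}
\tau(g^{s/q})=T^e(g^sS),\qquad T(\tau(g^{p\alpha}))=\tau(g^{\alpha}).
\end{equation}
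If $\fra$ is generated by $r$ elements, then
\begin{equation}\label{skoda}
\tau(\fra^{\alpha})=\fra\cdot\tau(\fra^{\alpha-1})\quad\text{for }\alpha\geq r.
\end{equation}

\begin{definition}
Let $P=\prod_{i=1}^d(v_ix-u_iy)$ be a nonzero binary form of degree $d\geq 1$ over a field, and let $n\geq 1$. We put
$$f_{P,n}=\prod_{i=1}^d\big(X_0v_i^n+X_1u_iv_i^{n-1}+\cdots+X_nu_i^n\big).$$
\end{definition}

Up to sign, this is the resultant of $P$ and $\sum_jX_jx^jy^{n-j}$. Its coefficients are therefore integer polynomials in those of $P$. Note that $f_{P^r,n}=f_{P,n}^r$.

\begin{remark}\label{lct}
By the Vandermonde determinant, the distinct hyperplanes of $f_{P,n}$ are in general position. Hence the blow-up of the origin is a log resolution. In characteristic zero, if the largest multiplicity of a root of $P$ is $a$, we get
$$\lct_0(f_{P,n})=\min\Big\{\frac{n+1}{d},\frac1a\Big\}.$$
\end{remark}

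Let $V_j$ be the space of binary forms of degree $j$. Let $H=H^2_{(x,y)}(k[x,y])$, with basis $x^{-a}y^{-b}$ for $a,b\geq 1$. We write $\eta\mapsto\eta^p$ for the Frobenius action on $H$, which is injective. If $\res$ denotes the coefficient of $x^{-1}y^{-1}$, then $(h,\eta)\mapsto\res(h\eta)$ is a perfect pairing between $V_j$ and $H_{-j-2}=H^1(\PP^1,\cO(-j-2))$.

\begin{theorem}\label{identity}
For every $r\geq 1$ and every $q$, the following are equivalent:
\begin{enumerate}
\item $f_{P,n}^r\notin(X_0^q,\ldots,X_n^q)$.
\item $(x,y)^{n-1}\subseteq\tau(P^{r/q})$.
\item The map $\eta\mapsto P^r\eta^q$ is injective on $H_{-n-1}$.
\end{enumerate}
In particular, $\pt(f_{P,n})=\sup\{\alpha\mid(x,y)^{n-1}\subseteq\tau(P^{\alpha})\}$.
\end{theorem}

\begin{proof}
After replacing $P$ by $P^r$, we may assume $r=1$. Put $f=f_{P,n}$ and $\delta=(n+1)(q-1)-d$. By (\ref{test}), assertion (2) says that
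$$\psi\colon V_{\delta+n-1}\longrightarrow V_{n-1},\qquad\psi(h)=T^e(hP)$$
is surjective. One checks on monomials that $\res(hP\eta^q)=\res(\psi(h)\eta)^q$, so (2) and (3) are equivalent.

If $\delta<0$, then (1) fails for degree reasons, and $\psi$ is not surjective for dimension reasons. Suppose now that $\delta\geq 0$. We identify a binary form $h$ with the polynomial $h(t)=h(t,1)$, so that $\psi(h)\,dt=\mathcal C^e(hP\,dt)$.

Put $X_n=1$ and $dX=dX_0\wedge\cdots\wedge dX_{n-1}$. If $G$ is a form of degree $\delta$, then $Gf$ has degree $(n+1)(q-1)$. In this range of degrees, the only monomial in $X_0,\ldots,X_{n-1}$ whose exponents are all $\equiv-1$ (mod $q$) is $(X_0\cdots X_{n-1})^{q-1}$. Therefore
\begin{equation}\label{downstairs}
\mathcal C^e(Gf\,dX)=T^e(Gf)\,dX,
\end{equation}
where the constant $T^e(Gf)$ is computed in $k[X_0,\ldots,X_n]$.

We pull this back to the separable extension $k(t_1,\ldots,t_n)$ defined by
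$$X_0+X_1t+\cdots+t^n=\prod_j(t-t_j).$$
Let $\Delta=\det(t_j^{i-1})$ and $d\mathbf t=dt_1\wedge\cdots\wedge dt_n$. We have
$$dX=\pm\Delta\,d\mathbf t,\qquad f=\pm\prod_jP(t_j).$$
The forms $G$ of degree $\delta$ correspond to the symmetric polynomials of degree at most $\delta$ in each $t_j$. These are spanned by Schur polynomials, hence by the quotients
$$G=\det\big(h_i(t_j)\big)/\Delta,\qquad h_1,\ldots,h_n\in V_{\delta+n-1}.$$
For such a $G$ we have $Gf\,dX=\pm\det\big(h_i(t_j)P(t_j)\big)\,d\mathbf t$. The Cartier operator acts on each variable separately, so
$$\mathcal C^e(Gf\,dX)=\pm\det\big(\psi(h_i)(t_j)\big)\,d\mathbf t.$$

Comparing with (\ref{downstairs}), we see that $T^e(Gf)\neq 0$ if and only if $\psi(h_1),\ldots,\psi(h_n)$ are linearly independent. As $\dim V_{n-1}=n$, this proves that (1) and (2) are equivalent. The last assertion follows because $\tau(P^\alpha)$ decreases as $\alpha$ increases.
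\end{proof}

\section{Resultants and abelian covers of the line}

Fix $N\geq 2$. We call a binary form $P$ \emph{$N$-admissible} if its degree is $(n+1)N$ for some $n\geq 1$ and all its roots have multiplicity less than $N$. In this case we write $f_P=f_{P,n}$. In characteristic zero, Remark~\ref{lct} gives $\lct_0(f_P)=1/N$.

When $p\equiv 1$ (mod $N$), we call $P$ \emph{ordinary} if the $p$-linear map
\begin{equation}\label{HW}
H_{-n-1}\longrightarrow H_{-n-1},\qquad\eta\mapsto P^{(p-1)/N}\eta^p
\end{equation}
is bijective. Multiplying $P$ by a nonzero constant does not affect this property.

\begin{proposition}\label{ordinary}
Let $P$ be $N$-admissible, and suppose that $p\equiv 1$ {\rm (mod $N$)}. Then $\pt(f_P)\leq 1/N$, with equality if and only if $P$ is ordinary.
\end{proposition}

\begin{proof}
The inequality follows from (\ref{basic}). The $e$th iterate of (\ref{HW}) is $\eta\mapsto P^{(q-1)/N}\eta^q$. If $P$ is ordinary, Theorem~\ref{identity} therefore gives $\nu_{f_P}(q)\geq(q-1)/N$ for all $q$. Otherwise it gives $\nu_{f_P}(p)+1\leq(p-1)/N$, and so $\pt(f_P)<1/N$ by (\ref{basic}).
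\end{proof}

Let $\pi\colon C\to\PP^1$ be a Galois cover of smooth connected projective curves over an algebraically closed field in which $N$ is invertible. Suppose that its group is abelian and is killed by $N$. Then $\pi_*\cO_C$ is the direct sum of its eigensheaves $L_\chi\simeq\cO(-n_\chi-1)$.

The multiplication map $L_\chi^{\otimes N}\to\cO$ is given by a form $P_\chi$ of degree $(n_\chi+1)N$. Its roots have multiplicity less than $N$. Indeed, at a root of larger multiplicity, a local generator of $L_\chi$ divided by a uniformizer would still be integral, contradicting the normality of $C$. We call the $P_\chi$ with $n_\chi\geq 1$ the \emph{forms of the cover}.

Conversely, any finitely many $N$-admissible forms $P_j$ occur, up to constants, among the forms of a single cover. It suffices to adjoin the $N$th roots of all the $P_j(t,1)$ to the function field of $\PP^1$.

Recall that in characteristic $p$ the curve $C$ is ordinary if Frobenius acts bijectively on $H^1(C,\cO_C)$.

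\begin{lemma}\label{cover}
If $p\equiv 1$ {\rm (mod $N$)}, then $C$ is ordinary if and only if all the forms of the cover are ordinary.
\end{lemma}

\begin{proof}
Let $z$ be a local generator of $L_\chi$ with $z^N=P_\chi$. Since $(hz)^p=h^pP_\chi^{(p-1)/N}z$, Frobenius preserves the summand $H^1(\PP^1,L_\chi)$ of $H^1(C,\cO_C)$ and acts on it by (\ref{HW}). This summand is zero when $n_\chi\leq 0$.
\end{proof}

The congruence condition on $p$ can also be detected by a resultant.

\begin{lemma}\label{congruence}
Let $3\leq N<p$, and put $g_N=X_1\cdots X_{N-1}(X_1+\cdots+X_{N-1})$. Then $\pt(g_N)\leq(N-1)/N$, with equality if and only if $p\equiv 1$ {\rm (mod $N$)}.
\end{lemma}

\begin{proof}
Put $\lambda=(N-1)/N$. The inequality follows from (\ref{basic}). For $r<p$, all the multinomial coefficients in $(X_1+\cdots+X_{N-1})^r$ are nonzero. Hence $g_N^r\notin\frmm^{[p]}$ if and only if $r\leq(N-1)(p-1-r)$, which gives
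$$\nu_{g_N}(p)+1=p-\lceil(p-1)/N\rceil.$$
If $p\not\equiv 1$ (mod $N$), then $\lceil(p-1)/N\rceil>p/N$, because $N$ does not divide $p$. Thus $\pt(g_N)<\lambda$ by (\ref{basic}).

If $p\equiv 1$ (mod $N$), then $g_N^{\lambda(p-1)}$ has degree $(N-1)(p-1)$ and is not in $\frmm^{[p]}$. Hence $T(g_N^{\lambda(p-1)})$ is a nonzero constant. By iteration the same holds for $T^e(g_N^{\lambda(q-1)})$, and so $\pt(g_N)\geq\lambda$.
\end{proof}

Up to a constant and a linear change of coordinates, $g_N$ is $f_{P,N-2}$ for a squarefree form $P$ of degree $N$. In particular, in characteristic zero $\lct_0(g_N)=(N-1)/N$.

For double covers we can also compute the threshold at the non-ordinary primes.

\begin{proposition}\label{hyperelliptic}
Let $P$ be squarefree of degree $d=2g+2\geq 4$, and suppose that $p\nmid d$. Let $C$ be the smooth projective curve given by $z^2=P(t,1)$. Then
$$\pt(f_{P,g})=\begin{cases}\frac12&\text{if $C$ is ordinary,}\\[2pt] \frac12-\frac1{2p}&\text{otherwise.}\end{cases}$$
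\end{proposition}

\begin{proof}
Lemma~\ref{cover} and the proof of Proposition~\ref{ordinary} give the first case, as well as the upper bound $(p-1)/2p$ in the second. It remains to prove that $\pt(f_{P,g})\geq(p-1)/2p$.

We claim that if $\xi\in H$ is nonzero and homogeneous, and if
$$0\leq r<p,\qquad rd+p\deg\xi\leq-d,$$
then $P^r\xi^p\neq 0$. Otherwise, let $j$ be minimal with $P^j\xi^p=0$, so that $1\leq j\leq r$. Differentiating this relation shows that the nonzero class $\zeta=P^{j-1}\xi^p$ is killed by the partial derivatives $P_x$ and $P_y$. These form a regular sequence, since $P$ is squarefree and $p\nmid d$. Hence they generate an ideal containing all forms of degree at least $2d-3$. By the perfect pairing, $\deg\zeta\geq-2d+2$. On the other hand, our hypothesis gives $\deg\zeta\leq-2d$. This contradiction proves the claim.

Now let $0\neq\eta\in H_{-g-1}$. By the claim, $P^{(p-3)/2}\eta^p$ is nonzero, and it has degree $-3d/2$. The claim also shows that $\xi\mapsto P^{p-1}\xi^p$ takes nonzero homogeneous classes of degree at most $-d$ to classes of the same kind. Applying this map $e-1$ times, we get
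$$P^{(p-1)p^{e-1}/2-1}\,\eta^{p^e}\neq 0.$$
The lower bound now follows from Theorem~\ref{identity}.
\end{proof}

\section{Reduction mod $p$ and the connection with Serre's conjecture}

We say that $F\in\ZZ[Y_1,\ldots,Y_m]$ is of \emph{resultant type} if, after a linear change of coordinates over $\Qb$, it is a nonzero constant times a nonempty product of polynomials $f_{P_j,n_j}$ in disjoint sets of variables. Such an $F$ defines a central hyperplane arrangement, possibly non-reduced.

If $K$ is a number field and $\sigma\colon\cO_K\to\Fb$ is a ring homomorphism, we use the subscript $\sigma$ for reduction along $\sigma$.

\begin{theorem}\label{encode}
Let $C$ be a smooth projective curve over a number field $K$ which over $\Qb$ is a connected abelian cover of $\PP^1$. Let $N\geq 3$ kill the group of the cover. There is a polynomial $F$ of resultant type with $\lct_0(F)=1/N$, such that for $p\gg 0$ the following are equivalent:
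\begin{enumerate}
\item $\pt(F_p)=\lct_0(F)$.
\item $p\equiv 1$ {\rm (mod $N$)}, and $C$ has ordinary reduction at every prime of $K$ above $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enlarging $K$ does not change (2) for $p\gg 0$. We may therefore assume that the cover and its automorphisms are defined over $K$, and that its forms $P_\chi$ have coefficients in $\cO_K$. For $p\gg 0$, the curve $C_\sigma$ is a smooth abelian cover of $\PP^1$ whose forms are the $(P_\chi)_\sigma$.

Let $f\in\cO_K[X]$ be the product of the $f_{P_\chi}$, taken in disjoint sets of variables. Choose a basis $(e_j)$ of $\cO_K$ over $\ZZ$ and substitute $X_i=\sum_je_jY_{ij}$. Let $\Nm(f)\in\ZZ[Y]$ be the norm of the resulting polynomial.

If $p$ is unramified in $K$, then $\cO_K\otimes\Fb=\prod_\sigma\Fb$. Thus the linear forms $\sum_j\sigma(e_j)Y_{ij}$ are coordinates over $\Fb$, and in these coordinates $\Nm(f)_p$ is the product of the $f_\sigma$ in disjoint sets of variables. The analogous statement holds over $\Qb$.

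Put $F=g_N^{N-1}\cdot\Nm(f)$, using new variables for $g_N$. This is of resultant type, and each of its factors has log canonical threshold $1/N$. By (\ref{product}), for $p\gg 0$ the threshold $\pt(F_p)$ is the minimum of $\pt(g_N)/(N-1)$ and of the thresholds of the $(f_{P_\chi})_\sigma$. We conclude by Lemma~\ref{congruence}, Proposition~\ref{ordinary} and Lemma~\ref{cover}.
\end{proof}

We turn now to higher thresholds in two variables. Let $\fra\subseteq(x,y)\cO_K[x,y]$ be a nonzero ideal with $r$ generators. From now on all ideals are localized at the origin. There are only finitely many multiplier ideals $\cI(\fra^\alpha)$ with $\alpha<r$, and we choose generators for them over $\cO_K$. Skoda's theorem, $\cI(\fra^\alpha)=\fra\cdot\cI(\fra^{\alpha-1})$ for $\alpha\geq r$, then defines the reductions $\cI(\fra^\alpha)_\sigma$ for all $\alpha$. We refer to \cite[Chapter~9]{La} for multiplier ideals.

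We use the comparison theorem of Hara and Yoshida \cite{HY} (see also \cite[Theorems~3.1 and 3.2]{MTW}). It says that for $p\gg 0$ we have
\begin{equation}\label{HY}
\tau(\fra_\sigma^\alpha)\subseteq\cI(\fra^\alpha)_\sigma\quad\text{for all }\alpha,
\end{equation}
and that equality holds for any fixed $\alpha$ once $p$ is large enough. We call $p$ \emph{good for $\fra$} if equality holds in (\ref{HY}) for all $\alpha\geq 0$ and all $\sigma\colon\cO_K\to\Fb$. By \cite[Proposition~2.7]{MTW}, at a large good prime the F-thresholds of $\fra_\sigma$ are exactly the jumping numbers of $\fra$ at the origin.

\begin{proposition}\label{plane}
Given $\fra$, after enlarging $K$ we can find $N$ and finitely many $N$-admissible forms over $\cO_K$ with the following property. If $p\gg 0$, if $p\equiv 1$ {\rm (mod $N$)}, and if the reductions of these forms are ordinary for every $\sigma$, then $p$ is good for $\fra$. Moreover, $N$ can be chosen divisible by any given positive integer.
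\end{proposition}

\begin{proof}
Let $g$ be a product of $r$ general integral linear combinations of the generators of $\fra$. Then $\cI(g^{\alpha/r})=\cI(\fra^\alpha)$ for $\alpha<r$ (see \cite[\S 9.2]{La}). We also have $\tau(g_\sigma^{\alpha/r})\subseteq\tau(\fra_\sigma^\alpha)$, since $g\in\fra^r$. By (\ref{skoda}) and (\ref{HY}), it is therefore enough to prove that
\begin{equation}\label{goal}
\cI(g^\alpha)_\sigma\subseteq\tau(g_\sigma^\alpha)\quad\text{for }0\leq\alpha<1.
\end{equation}

Let $Y$ be a log resolution of $g$, obtained by blowing up points over the origin, and let $D=\sum_ia_iD_i$ be the divisor of $g$ on $Y$. We enlarge $K$ so that the centers of the blow-ups, the $D_i$ and their intersection points are defined over $K$. Let $N\geq 2$ be any common multiple of the $a_i$. Then $\cI(g^\alpha)$ is constant on each interval $[\lambda-\frac1N,\lambda)$ with $\lambda\in\{\frac1N,\frac2N,\ldots,1\}$.

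Fix such a $\lambda$, and let $E$ be the sum of those $D_i$ for which $\lambda a_i\in\ZZ$. Suppose that $D_i\leq E$ is exceptional, so that $D_i\simeq\PP^1$. Multiplication by $g^{N\lambda}$ gives a map $\cO_Y(N\lfloor\lambda D\rfloor)\to\cO_Y$ whose divisor of zeros is $N(\lambda D-\lfloor\lambda D\rfloor)$. Write
$$L_i=\cO_Y(\lfloor\lambda D\rfloor)\vert_{D_i}\simeq\cO(-n_i-1).$$
The restriction of this map to $D_i$ is a nonzero form $P_{\lambda,i}$ of degree $(n_i+1)N$, whose roots have multiplicity less than $N$. The forms in the statement are the $P_{\lambda,i}$ with $n_i\geq 1$.

Now let $p$ be as in the statement. We reduce everything along $\sigma$ and drop the subscript. Put
$$M=\omega_Y(-\lfloor\lambda D\rfloor),\qquad M'=M(E),\qquad\Phi(\eta)=\mathcal C(g^{\lambda(p-1)}\eta).$$
We identify functions with $2$-forms by means of $dx\wedge dy$. For $p\gg 0$ we have
$$H^0(M)=\cI(g^\lambda),\qquad H^0(M')=\cI(g^{\lambda-1/N}),\qquad H^1(M)=0.$$
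The last equality follows by spreading out the local vanishing theorem. We will show that $\Phi$ maps $H^0(M')$ onto itself.

We begin with a local computation. Near a closed point of $Y$, the function $g$ is a unit times $u^av^b$, for local coordinates $u$ and $v$. If an integer $s$ satisfies $s-1\leq\lambda a\leq s$, then
$$p(s-1)<\lambda a(p-1)+s\leq ps.$$
If in addition $s'-1\leq\lambda b\leq s'$, it follows that $\Phi$ maps
$$u^sv^{s'}\cO_Y\,\frac{du}{u}\wedge\frac{dv}{v}$$
onto itself. Therefore $\Phi$ maps each of the sheaves $M$, $M'$ and $M(D_i)$, for $D_i\leq E$, onto itself.

Let $Q=M'/M$, and let $Q_i=M(D_i)/M$ for $D_i\leq E$. We claim that $\Phi$ is surjective on $H^0(Q_i)$. If $D_i$ is not exceptional, then it is affine, and the claim follows from the surjectivity of the map of sheaves.

If $D_i$ is exceptional, the residue map identifies $Q_i$ with $\omega_{D_i}\otimes L_i^{-1}$. Since residues commute with the Cartier operator, $\Phi$ acts on $Q_i$ as multiplication by $P_{\lambda,i}^{(p-1)/N}$ followed by the Cartier operator of $D_i$. On global sections this is the Serre dual of the map (\ref{HW}) for $P_{\lambda,i}$. It is bijective by hypothesis if $n_i\geq 1$, while $H^0(Q_i)=0$ if $n_i\leq 0$. This proves the claim.

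The sheaf $\bigoplus_iQ_i$ is a $\Phi$-stable subsheaf of $Q$. The quotient is supported at the nodes of $E$ and has length one at each of them. On the finite-dimensional space of its sections, $\Phi$ is surjective, hence bijective. It is then also bijective on the $\Phi$-stable subspace $H^0(Q)/\bigoplus_iH^0(Q_i)$. We conclude that $\Phi$ is surjective on $H^0(Q)=H^0(M')/H^0(M)$.

There are only finitely many values of $\lambda$, so for $p\gg 0$ we have $H^0(M)=\tau(g^\lambda)$. By (\ref{test}) and (\ref{skoda}),
$$\Phi(\tau(g^\lambda))=T(\tau(g^{p\lambda}))=\tau(g^\lambda).$$
Hence $\Phi$ is surjective on $H^0(M)$, and therefore on $H^0(M')$. Iterating and using (\ref{test}) again, we obtain
$$\cI(g^{\lambda-1/N})=\Phi^e(H^0(M'))\subseteq\tau\big(g^{\lambda(1-p^{-e})}\big)$$
for every $e$. Letting $e$ go to infinity gives (\ref{goal}) on $[\lambda-\frac1N,\lambda)$.
\end{proof}

\begin{theorem}\label{main}
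The following assertions are equivalent:
\begin{enumerate}
\item For every $F$ of resultant type, $\pt(F_p)=\lct_0(F)$ for infinitely many primes $p$.
\item Let $C$ be a smooth projective curve over a number field $K$ which over $\Qb$ is a connected abelian cover of $\PP^1$, and let $N\geq 1$. Then there are infinitely many primes $p\equiv 1$ {\rm (mod $N$)} such that $C$ has ordinary reduction at every prime of $K$ above $p$.
\item For every number field $K$ and every finite set of nonzero ideals contained in $(x,y)\cO_K[x,y]$, infinitely many primes are good for all of these ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) follows from Theorem~\ref{encode}, after replacing $N$ by a suitable multiple.

Assume (2). We apply Proposition~\ref{plane} to each of the given ideals, with the same $N$. As we saw in \S 2, the resulting forms occur among those of a single abelian cover whose group is killed by $N$. Applying (2) to this cover and using Lemma~\ref{cover}, we obtain (3).

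Assume (3), and let $F$ be of resultant type. Choose $K$ such that the change of coordinates is defined over $K$ and the forms $P_j$ can be taken over $\cO_K$. Let $p\gg 0$ be good for all the ideals $(P_j)$, and fix $\sigma$.

Let $(P,n)$ be one of the pairs $(P_j,n_j)$, with $d=\deg P$, and let $\alpha<\lct_0(f_{P,n})$. By Remark~\ref{lct}, we have $\lfloor\alpha d\rfloor\leq n$, and $\alpha$ times the multiplicity of any root of $P$ is less than $1$. Computing on the blow-up of the origin of the plane, we find
$$\cI(P^\alpha)=(x,y)^{\max\{\lfloor\alpha d\rfloor-1,\,0\}}\supseteq(x,y)^{n-1}.$$
As $p$ is good for $(P)$, Theorem~\ref{identity} gives $\pt((f_{P,n})_\sigma)\geq\lct_0(f_{P,n})$. By (\ref{product}), we get $\pt(F_p)\geq\lct_0(F)$. The reverse inequality holds for $p\gg 0$ by \cite[Theorem~3.3]{MTW}, so (1) follows.
\end{proof}

\begin{remark}
Question~3.9 in \cite{MTW} asks whether equality of the two thresholds always holds at the large primes which split completely in a suitable number field. By Theorem~\ref{encode}, a positive answer would imply that every hyperelliptic curve over $\QQ$ has only finitely many non-ordinary primes which split completely in some number field. We do not know whether this is true in genus at least three.
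\end{remark}

\section{Examples}

\begin{example}\label{ex1}
Let $P\in\cO_K[x,y]$ be squarefree of degree $2g+2\geq 4$, and let $C$ be the curve $z^2=P(t,1)$. With the notation from the proof of Theorem~\ref{encode}, put $F=\Nm(f_{P,g})$. This defines a reduced arrangement, and $\lct_0(F)=\frac12$. When $K=\QQ$, it consists of $2g+2$ hyperplanes in general position in $g+1$ variables.

By Proposition~\ref{hyperelliptic} and (\ref{product}), for $p\gg 0$ we have $\pt(F_p)=\frac12$ if $C$ is ordinary at every prime above $p$, and $\pt(F_p)=\frac12-\frac1{2p}$ otherwise. Thus the conjecture of \cite{MTW} for reduced arrangements in general position already implies that every hyperelliptic curve over $\QQ$ has infinitely many ordinary primes.
\end{example}

\begin{example}
If $g=2$ in the previous example, then \cite[Question~3.9]{MTW} has a positive answer for $F$. We use the trace argument from \cite{Og}. Let $A$ be the Jacobian of $C$, and suppose that $p\gg 0$ splits completely in the Galois closure of $K(A[13])$. By the Weil pairing, $p\equiv 1$ (mod $13$).

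Let $\pi_1,\ldots,\pi_4$ be the Frobenius eigenvalues at a prime above $p$, and put $s=\sum_{i<j}\pi_i\pi_j$. We have $s\equiv 6$ (mod $13$) and $|s|\leq 6p$. If the reduction is not ordinary, then $p$ divides $s$, and hence $s=6p$. This forces $\pi_i\pi_j=p$ for all $i<j$, so all the $\pi_i$ are equal to the same square root of $p$. But their sum is an integer, a contradiction.
\end{example}

\begin{example}
We show that a congruence condition on $p$ is not enough in general. Let $B$ be the quartic CM field generated by a square root of $-3-\sqrt2$. Its Galois closure $L$ has dihedral Galois group of order $8$, and complex conjugation $\iota$ generates the commutator subgroup.

An abelian surface over $\Qb$ with complex multiplication by $B$ is simple, because $B$ contains no imaginary quadratic field. It is therefore isogenous to the Jacobian of a curve $C$ of genus two over some number field. Let $F$ be attached to $C$ as in Example~\ref{ex1}.

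By the Shimura--Taniyama formula (see \cite{Ta}), the slopes of the reduction of this Jacobian are the proportions in which the CM type meets the orbits of a decomposition group on the embeddings of $B$. If $p$ splits completely in $L$, then the orbits are points and the reduction is ordinary. If the Frobenius class of $p$ in $L$ is $\iota$, then the orbits are pairs of complex conjugate embeddings, and all the slopes are $\frac12$.

Now let $M\geq 1$. Since $\iota$ is a commutator, it lifts to a commutator in ${\rm Gal}(L(\mu_M)/\QQ)$, and this lift acts trivially on $\mu_M$. By \v{C}ebotarev's theorem, the primes $p\equiv 1$ (mod $M$) include a set of positive density on which $\pt(F_p)=\frac12$, and also a set of positive density on which $\pt(F_p)=\frac12-\frac1{2p}$. Hence $F$ satisfies the conjecture of \cite{MTW}, but it has neither of the properties considered in \cite[Problems~3.7 and 3.8]{MTW}.
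\end{example}

\begin{thebibliography}{GSSZ}

\bibitem[BS]{BS} B.~Bhatt and A.~K.~Singh, The F-pure threshold of a Calabi--Yau hypersurface, Math. Ann. \textbf{362} (2015).

\bibitem[BMS1]{BMS1} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, Discreteness and rationality of F-thresholds, Michigan Math. J. \textbf{57} (2008).

\bibitem[BMS2]{BMS2} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, F-thresholds of hypersurfaces, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[CL]{CL} T.~Can and Y.~Lin, Density of $\mu$-ordinary primes for K3 surfaces, arXiv:2609.34093.

\bibitem[GSSZ]{GSSZ} R.~Gerkmann, M.~Sheng, D.~van Straten and K.~Zuo, On the monodromy of the moduli space of Calabi--Yau threefolds coming from eight planes in $\PP^3$, Math. Ann. \textbf{355} (2013).

\bibitem[HY]{HY} N.~Hara and K.-i.~Yoshida, A generalization of tight closure and multiplier ideals, Trans. Amer. Math. Soc. \textbf{355} (2003).

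\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, Ordinary varieties and the comparison between multiplier ideals and test ideals II, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[MS]{MS} M.~Musta\c{t}\u{a} and V.~Srinivas, Ordinary varieties and the comparison between multiplier ideals and test ideals, Nagoya Math. J. \textbf{204} (2011).

\bibitem[MTW]{MTW} M.~Musta\c{t}\u{a}, S.~Takagi and K.-i.~Watanabe, F-thresholds and Bernstein--Sato polynomials, in \emph{European Congress of Mathematics}, Eur. Math. Soc., 2005.

\bibitem[Og]{Og} A.~Ogus, Hodge cycles and crystalline cohomology, in \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Pa]{Pa} G.~Pagi, Legendre polynomials roots and the F-pure threshold of bivariate forms, arXiv preprint.

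\bibitem[Ta]{Ta} J.~Tate, Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda), S\'eminaire Bourbaki, expos\'e 352, 1968/69.

\bibitem[Te]{Te} T.~Terasoma, Complete intersections of hypersurfaces: the Fermat case and the quadric case, Japan. J. Math. \textbf{14} (1988).

\end{thebibliography}

\end{document}
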